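\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\Pr\nolimits_\theta}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Kelly's Conjectures on Condorcet Winners\\ Hold for Every Odd Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1974, Kelly conjectured that under Impartial Culture a Condorcet winner becomes less likely when one alternative is added, and also when two agents are added. We prove both conjectures for every odd number of agents and every number of alternatives. Previously, the first was known for three agents or three alternatives, and the second for at most four alternatives. As in Xia's smoothed analysis of social choice, we treat a vote count as a sum of independent variables with adversarial distributions and study it through its ties. This shows that the strength of an alternative against a random opponent has a concave density, and that it decreases in the convex order as the electorate grows. For even electorates our results are partial: for each number of alternatives, both conjectures hold once the number of agents is sufficiently large.
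\end{abstract}

\section{Introduction}

Majority rule may fail to produce a winner. If three agents report $1\succ2\succ3$, $2\succ3\succ1$, and $3\succ1\succ2$, then every alternative loses to another one. The standard benchmark for how often this happens is {\em Impartial Culture (IC)}, under which $n$ agents rank $m$ alternatives independently and uniformly at random. Let $C(m,n)$ be the probability under IC that some alternative loses no head-to-head competition. For odd $n$ there are no ties, so $C(m,n)$ is the probability that a Condorcet winner exists.

These numbers have been tabulated since the 1960s~\cite{GK,NW,Geh}. For instance, $C(3,3)=17/18$, $C(4,3)=8/9$, and $C(3,5)=67/72$. The tables suggest that larger elections are more prone to the paradox. Kelly~\cite{Kelly} made this precise in two conjectures, which we give in the form used by Fishburn, Gehrlein, and Maskin~\cite{FGM}:
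\begin{align}
C(m,n)&>C(m+1,n) &&\text{for $m\ge3$, and $n=3$ or $n\ge5$;}\tag{K1}\label{K1}\\
C(m,n)&>C(m,n+2) &&\text{for $m\ge3$, and $n=1$ or $n\ge3$.}\tag{K2}\label{K2}
\end{align}

Neither inequality holds profile by profile. In the cyclic profile above, a winner is created by adding an alternative that everyone ranks first, or by adding two agents who rank $1$ first. Limit theorems do not suffice either, because the conjectures concern all pairs $(m,n)$ and the differences tend to zero. We therefore return to Kelly's question:

\begin{center}
{\bf Does enlarging an election always make a Condorcet winner less likely?}
\end{center}

Our setting resembles the smoothed analysis of social choice of Xia~\cite{Xia}. There, an adversary assigns a distribution to each agent and the votes are drawn independently. The histogram is a Poisson multinomial variable, and its behavior near the boundary of an event is governed by ties. IC seems to leave no role for an adversary. However, once we condition on each agent's utility for one alternative, the votes for that alternative are independent with different distributions. We will prove inequalities that hold for {\em every} choice of these distributions, and only then average.

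\head{Our Contributions.} We settle both conjectures for odd electorates.

\medskip\noindent{\sc Theorem~\ref{thm:m}.} {\bf (More alternatives, informal).} {\em \eqref{K1} holds for every odd $n\ge 3$ and every $m\ge2$.}

\medskip\noindent{\sc Theorem~\ref{thm:n}.} {\bf (More agents, informal).} {\em \eqref{K2} holds for every odd $n$ and every $m\ge3$. For $n$ of either parity, the expected number of unbeaten alternatives drops when two agents are added.}

\medskip
For even $n$, several alternatives can be unbeaten at once, and we do not settle the conjectures in full. We prove that for each $m$ they have at most finitely many exceptions.

\medskip\noindent{\sc Theorem~\ref{thm:even}.} {\bf (Large even electorates, informal).} {\em For every $m\ge3$, both \eqref{K1} and \eqref{K2} hold for all sufficiently large even $n$.}

\head{Proof Techniques.} We describe the adversary's choice by log-odds and consider adding the same number to all of them. Such a common shift changes the probability of winning at a rate given by tie probabilities, but it leaves the distribution of the votes conditioned on a tie unchanged. For Theorem~\ref{thm:m}, we split IC into lines of common shifts and show that the probability of winning has a concave density on every line (Lemma~\ref{lem:concave}). For Theorem~\ref{thm:n}, we start from $n+1$ agents and compare two ways of resolving a tie: deleting a random agent and adding a new one. An integration by parts expresses the difference through two covariances, whose signs are the same for every choice of the adversary (Lemma~\ref{lem:tie}).

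\subsection{Related Work and Discussions}

\noindent{\bf Kelly's conjectures.} Kelly~\cite{Kelly} proved for $m\ge3$ that $C(m,n)<C(m,n+1)$ when $n\ge3$ is odd, and that $C(m,n)>C(m,n+1)$ when $n$ is even. The closest work to ours is that of Fishburn, Gehrlein, and Maskin~\cite{FGM}. They proved \eqref{K1} for $n=3$, and for $m=3$ with $n$ odd. They proved \eqref{K2} for $m\in\{3,4\}$ with $n$ odd, and for $m=3$ with $n$ even and large. For $m=3$ and odd $n$, \eqref{K2} is also an instance of the monotonicity of the noise stability of majority~\cite[Chapter~5]{OD}. We know of no later work that proves \eqref{K1} for all $m$ at any $n\ge5$, or \eqref{K2} for all odd $n$ at any $m\ge5$. See~\cite{Geh,Mos} for surveys of the area.

\head{Asymptotic results.} For fixed $m$, the limit as $n\to\infty$ is given by a Gaussian orthant probability~\cite{NW,GK,May}. Caizergues et al.~\cite{CDNPR} derived finer large-$n$ asymptotics for the probability that a given alternative is a Condorcet winner. Our Theorem~\ref{thm:even} uses an expansion of a similar kind for the event that some alternative is unbeaten. In the opposite regime, Sauermann~\cite{Sau} proved that $C(m,2k-1)=\Theta(m^{-1+1/k})$ for every fixed $k$. The conditioning in Proposition~\ref{prop:moment} below is not new and is used, for example, in~\cite{Sau}.

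\head{Relation to smoothed analysis.} With~\cite{Xia} we share the worst-case treatment of independent, non-identical votes and the focus on ties. The main lemma of~\cite{Xia} assigns the order $n^{-r/2}$ to $r$ independent ties. It has unspecified constants, whereas for Theorems~\ref{thm:m} and~\ref{thm:n} we use exact identities. Theorem~\ref{thm:even} follows its classification by the number of ties directly. The invariance of conditioned Bernoulli variables under a common shift is classical in rejective sampling~\cite{Haj}, and our integration by parts is in the style of Stein's method~\cite{Stein}.

\section{Preliminaries}

\noindent{\bf Basic Setting.} A {\em profile} consists of $n$ linear orders over the alternatives $\{1,\ldots,m\}$. Alternative $a$ {\em beats} $b$ if more than $n/2$ agents prefer $a$ to $b$. A {\em weak Condorcet winner} is an alternative that is not beaten. Under IC, $C(m,n)$ is the probability that a weak Condorcet winner exists, and $W(m,n)$ denotes the expected number of weak Condorcet winners. For odd $n$ there is at most one, so $C(m,n)=W(m,n)$.

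\head{Poisson Binomial Variables.} A {\em Poisson binomial variable} is a sum of independent $\{0,1\}$-valued variables. By Newton's inequalities, its point probabilities $q_l$ are log-concave: $q_l^2\ge q_{l-1}q_{l+1}$ for all $l\in\Z$.

\head{Weighted Covariances.} For positive weights $w_1,\ldots,w_N$ with sum $1$, we write $\E_w x=\sum_iw_ix_i$ and
\begin{equation}\label{eq:cov}
\Cov_w(x,z)=\sum_i w_i(x_i-\E_wx)z_i=\sum_{i<j}w_iw_j(x_i-x_j)(z_i-z_j).
\end{equation}
We let $\Var_w x=\Cov_w(x,x)$. The last expression in \eqref{eq:cov} gives Chebyshev's inequality: similarly ordered vectors have non-negative covariance.

\section{Adversarial Vote Counts and the Main Technical Lemmas}

\begin{dfn}[\bf Adversarial vote count]
Given $\theta\in\R^N$, let
$$u_i=\frac{e^{\theta_i}}{1+e^{\theta_i}},\qquad v_i=u_i(1-u_i),\qquad p(\theta)=\prod_{i=1}^Nv_i.$$
Under $\Pt$, the votes $X_1,\ldots,X_N\in\{0,1\}$ are independent and $\Pt(X_i=1)=u_i$. Let $S=\sum_iX_i$, $S_{-i}=S-X_i$, and $S_{-ij}=S-X_i-X_j$. The {\em strength} of $\theta$ is $F_N(\theta)=\Pt(S\ge N/2)$.
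\end{dfn}

The function $p$ is the density of $\theta$ when the $u_i$ are independent and uniform on $(0,1)$. For a function of $\theta$, the symbol $\E$ without a subscript denotes its expectation under $p$.

\begin{prop}\label{prop:moment}
For all $m\ge2$ and $n\ge1$, we have $W(m,n)=m\,\E[F_n^{m-1}]$.
\end{prop}
\begin{proof}
Generate IC from independent uniform utilities on $(0,1)$, and condition on the utilities $u_1,\ldots,u_n$ for alternative $1$. The $m-1$ competitions involving $1$ are then independent, and in each of them the number of votes for $1$ is distributed as $S$. Hence $1$ is unbeaten with conditional probability $F_n^{m-1}$. The same holds for each alternative.
\end{proof}

We write $\partial_i=\partial/\partial\theta_i$, and $\partial=\sum_i\partial_i$ for the derivative along a common shift. Then $\partial_iu_i=v_i$ and $\partial_i\log p=\partial_i\log v_i=1-2u_i$. For every non-empty event $\mathcal E$ determined by the votes, differentiating the product formula for $\Pt$ gives
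\begin{equation}\label{eq:score}
\partial_j\log\Pt(\mathcal E)=\Pt(X_j=1\mid\mathcal E)-u_j.
\end{equation}
Summing over $j$ yields, for $0\le l\le N-1$,
\begin{equation}\label{eq:shift}
\partial\log\Pt(S_{-i}=l)=l-\sum_{j\ne i}u_j.
\end{equation}

\begin{dfn}[\bf Density along a common shift]
For $\theta\in\R^n$, the function $t\mapsto F_n(\theta+t\vec1)$ has positive derivative and maps $\R$ onto $(0,1)$. Define $\rho_\theta:(0,1)\to(0,\infty)$ by
$$\rho_\theta\big(F_n(\theta+t\vec1)\big)=\frac{p(\theta+t\vec1)}{\partial F_n(\theta+t\vec1)}.$$
\end{dfn}

Up to normalization, $\rho_\theta$ is the density of the strength when the adversary fixes all differences $\theta_i-\theta_j$ and only the common shift remains random.

\begin{ex}
Let $n=3$ and $\theta=\vec0$. Along this line all $u_i$ share a value $u$. We have $F_3=3u^2-2u^3$, $p=u^3(1-u)^3$, and $\partial F_3=6u^2(1-u)^2$. Thus $\rho_\theta(F_3)=u(1-u)/6$. The slope of $\rho_\theta$ at $F_3$ is $\frac1{36}(\frac1u-\frac1{1-u})$, which is decreasing.
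\end{ex}

The first lemma says that no choice of the adversary destroys this concavity.

\begin{lem}[\bf Concavity along a common shift]\label{lem:concave}
For every odd $n\ge3$ and every $\theta\in\R^n$, the function $\rho_\theta$ is strictly concave.
\end{lem}

The proof writes $-\rho_\theta''$, up to a positive factor, as a variance plus a sum over pairs of agents who are jointly pivotal. It is given in Appendix~\ref{app:concave}.

The second lemma concerns the votes conditioned on a tie. Fix integers $N$ and $L$ with $1\le L\le N/2$. For $\theta\in\R^N$, let
\begin{equation}\label{eq:ATy}
A=\Pt(S>L),\qquad T=\Pt(S=L),\qquad y_i=\Pt(X_i=0\mid S=L).
\end{equation}
For $s\in(0,1)$, let $k_s(y)=(y-s)_+-\frac12(1-s)^2$, where $z_+=\max(z,0)$.

\begin{lem}[\bf Dispersion at a tie]\label{lem:tie}
Let $1\le L\le N/2$ and $s\in(0,1)$. For every $\psi\in C^1[0,1]$ that is positive on $(0,1)$,
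$$\E\Big[T^2\,\psi(A+sT)\sum_{i=1}^Nk_s(y_i)\Big]>0.$$
\end{lem}

The function $k_s$ is convex and has mean zero under the uniform distribution on $[0,1]$. So the lemma says that, in a weighted sense, the conditional probabilities $y_i$ are more dispersed than uniform variables. The proof is in Appendix~\ref{app:tie}.

\section{Kelly's Conjectures for Odd Electorates}

We begin with the number of alternatives.

\begin{thm}[\bf More alternatives]\label{thm:m}
Let $n\ge3$ be odd. Then $F_n$ has a strictly concave density on $(0,1)$ that is symmetric about $1/2$. Moreover, $C(m,n)>C(m+1,n)$ for every $m\ge2$.
\end{thm}

By Proposition~\ref{prop:moment}, $C(m,n)$ is the average of this density against the weight $mx^{m-1}$. As $m$ grows, the weight moves away from the peak at $1/2$, and the average falls. Concavity matters because, unlike unimodality, it survives mixing over the adversary's choices. The full proof is in Appendix~\ref{app:m}.

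We next turn to the number of agents.

\begin{thm}[\bf More agents]\label{thm:n}
For every $m\ge3$ and every $n\ge1$, we have $W(m,n)>W(m,n+2)$. In particular, $C(m,n)>C(m,n+2)$ for every odd $n$. Moreover, for odd $n$ and every continuous convex $\varphi:[0,1]\to\R$, we have $\E\varphi(F_n)\ge\E\varphi(F_{n+2})$.
\end{thm}

The proof takes $N=n+1$ and $L=\lceil n/2\rceil$ in \eqref{eq:ATy}. Deleting agent $i$ gives strength $A+y_iT$, while adding a new agent gives strength $A+uT$ with $u$ uniform. Lemma~\ref{lem:tie} compares the two. The full proof is in Appendix~\ref{app:n}.

The theorem relies on the uniformity of the $u_i$, and not only on their symmetry. If each $u_i$ were uniform on $\{1/4,3/4\}$, then $F_1\le3/4$ always, whereas $F_3=27/32$ with probability $1/8$. The high moments would then {\em increase} from $n=1$ to $n=3$.

Monotonicity also turns asymptotics for a fixed electorate into bounds that are uniform in $n$.

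\begin{coro}
If $m\to\infty$ and $n\to\infty$ through odd values, at any relative speed, then $C(m,n)=m^{-1+o(1)}$.
\end{coro}
\begin{proof}
Fix $k$. For odd $n\ge2k-1$, Theorem~\ref{thm:n} and~\cite{Sau} give $C(m,n)\le C(m,2k-1)=O(m^{-1+1/k})$. Conversely, the density $\rho$ in Theorem~\ref{thm:m} has $\rho(1/2)\ge1$, so concavity gives $\rho(x)\ge2\min(x,1-x)\ge2x(1-x)$. By Proposition~\ref{prop:moment}, $C(m,n)\ge\frac{2m}{(m+1)(m+2)}$.
\end{proof}

\section{Large Even Electorates}

For even $n$, Theorem~\ref{thm:n} controls the expected number of weak Condorcet winners but not the probability that there is one. For the latter we have an asymptotic result. Let $G$ be a standard normal variable, let $\Phi$ be its distribution function, and let $C_\infty(m)$ be the expectation of $m\,\Phi(G/\sqrt2)^{m-1}$.

\begin{thm}[\bf Large even electorates]\label{thm:even}
Fix $m\ge3$. Then $C_\infty(m)>C_\infty(m+1)$, and there is $c>0$ such that, for even $n\to\infty$,
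$$C(m,n)=C_\infty(m)+c\,n^{-1/2}+O(n^{-1}),\qquad C(m,n)-C(m,n+2)=c\,n^{-3/2}+O(n^{-2}).$$
Consequently, \eqref{K1} and \eqref{K2} hold for all sufficiently large even $n$.
\end{thm}

As in~\cite{Xia}, we classify profiles by their majority graphs, where a graph with $r$ ties has probability of order $n^{-r/2}$. The constant $c$ comes from the graphs with exactly one tie. It is positive because replacing a defeat by a tie never removes a weak Condorcet winner and sometimes creates one. The full proof is in Appendix~\ref{app:even}.

\section{Future Work}

The main remaining problem is to prove \eqref{K1} and \eqref{K2} for all even $n$ in Kelly's ranges. This requires handling several unbeaten alternatives together, and the conditional independence behind Proposition~\ref{prop:moment} is then lost. The same difficulty arises for the probability that the majority relation is transitive. It would also be interesting to know which neutral cultures other than IC satisfy the two inequalities.

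\appendix

\section{Appendix: Proof of Lemma~\ref{lem:concave}}\label{app:concave}

\noindent{\bf Lemma~\ref{lem:concave}.} {\em For every odd $n\ge3$ and every $\theta\in\R^n$, the function $\rho_\theta$ is strictly concave.}

\begin{proof}
Write $n=2K-1$ with $K\ge2$. All quantities below are evaluated at $\theta+t\vec1$, so that $\partial$ is the derivative in $t$. Let
$$\tau_i=\Pt(S_{-i}=K-1),\qquad \mu=\sum_ju_j-\frac n2,\qquad \mu_i=\sum_{j\ne i}u_j-(K-1),\qquad V_i=\sum_{j\ne i}v_j.$$
Thus $\tau_i$ is the probability that the agents other than $i$ are tied. We have $2\mu=2\mu_i-(1-2u_i)$ and $\partial F_n=\sum_iv_i\tau_i$. Also, using \eqref{eq:shift} for the second identity,
$$\partial\log p=-2\mu,\qquad \partial\log\tau_i=-\mu_i,\qquad \partial\mu_i=V_i.$$

\head{Step 1. Differentiating twice.} Let $R_i=v_i\tau_i/p$, $R=\sum_iR_i$, and $w_i=R_i/R$. Then $\partial F_n=pR$ and $\rho_\theta(F_n)=1/R$. Since
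$$\partial\log R_i=(1-2u_i)-\mu_i+2\mu=\mu_i,$$
we get $\partial R=\sum_iR_i\mu_i$ and $\partial^2R=\sum_iR_i(\mu_i^2+V_i)$. By the chain rule, $\rho_\theta'(F_n)=-\partial R/(pR^3)$. As $F_n$ increases with $t$, it suffices to show that $\partial R/(pR^3)$ has positive derivative. We compute
\begin{align*}
pR^2\;\partial\Big(\frac{\partial R}{pR^3}\Big)
&=\frac{\partial^2R}{R}+2\mu\frac{\partial R}{R}-3\Big(\frac{\partial R}{R}\Big)^2\\
&=\sum_iw_i(\mu_i^2+V_i+2\mu\mu_i)-3\Big(\sum_iw_i\mu_i\Big)^2\\
&=3\Var_w(\mu_1,\ldots,\mu_n)+\sum_iw_i\big(V_i-(1-2u_i)\mu_i\big).
\end{align*}
The variance is non-negative. Because $w_i$ is proportional to $v_i\tau_i$ and $\partial\tau_i=-\mu_i\tau_i$, the last sum is a positive multiple of
$$Q=\sum_iv_i\big(V_i\tau_i+(1-2u_i)\,\partial\tau_i\big).$$

\head{Step 2. Summing over pairs of agents.} For $i\ne j$, let $\alpha_{ij}=\Pt(S_{-ij}=K-1)$ and $\beta_{ij}=\Pt(S_{-ij}=K-2)$. Both are positive and symmetric in $i$ and $j$. Conditioning on $X_j$ gives
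$$\tau_i=(1-u_j)\alpha_{ij}+u_j\beta_{ij},\qquad \partial_j\tau_i=v_j(\beta_{ij}-\alpha_{ij}),$$
while $\partial_i\tau_i=0$. Summing over ordered pairs,
\begin{align*}
Q&=\sum_{i\ne j}v_iv_j\big[(1-u_j)\alpha_{ij}+u_j\beta_{ij}+(1-2u_i)(\beta_{ij}-\alpha_{ij})\big]\\
&=\sum_{i\ne j}v_iv_j\big[u_i\alpha_{ij}+(1-u_i)\beta_{ij}\big]+\sum_{i\ne j}v_iv_j(u_i-u_j)(\alpha_{ij}-\beta_{ij}).
\end{align*}
The second sum vanishes because its terms are antisymmetric in $i$ and $j$. The first sum is positive.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{lem:tie}}\label{app:tie}

\noindent{\bf Lemma~\ref{lem:tie}.} {\em Let $1\le L\le N/2$ and $s\in(0,1)$. For every $\psi\in C^1[0,1]$ that is positive on $(0,1)$, we have $\E[T^2\psi(A+sT)\sum_ik_s(y_i)]>0$.}

\begin{proof}
Let $Y=A+sT$, which lies in $(0,1)$. Let
$$a_i=\Pt(S_{-i}=L),\qquad b_i=\Pt(S_{-i}=L-1),\qquad \lambda_i=b_i/a_i.$$
Both $a_i$ and $b_i$ are positive, because $1\le L\le N-1$. Neither depends on $\theta_i$.

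\head{Step 1. Derivatives.} Conditioning on $X_i$ gives
$$T=(1-u_i)a_i+u_ib_i,\qquad y_i=\frac{(1-u_i)a_i}{T},\qquad A=\Pt(S_{-i}>L)+u_ia_i.$$
Writing $T_i=\partial_iT$ and $Y_i=\partial_iY$, we obtain
\begin{equation}\label{eq:TY}
T_i=v_i(b_i-a_i)=T(1-y_i-u_i),\qquad Y_i=v_i\big((1-s)a_i+sb_i\big)>0.
\end{equation}
We also have
\begin{equation}\label{eq:y}
\sum_iy_i=N-L,\qquad \partial_iy_i=-y_i(1-y_i),\qquad \partial y_i=0.
\end{equation}
The first identity holds because exactly $N-L$ votes are $0$ when $S=L$. The other two follow from $y_i/(1-y_i)=e^{-\theta_i}a_i/b_i$, since $\partial\log(a_i/b_i)=1$ by \eqref{eq:shift}. Finally, \eqref{eq:shift} and \eqref{eq:TY} give
\begin{equation}\label{eq:ratios}
\frac{T_i}{Y_i}=\frac{\lambda_i-1}{1-s+s\lambda_i},\qquad
\partial\log Y_i=\Big(L+1-\sum_ju_j\Big)-u_i-\frac{s\lambda_i}{1-s+s\lambda_i}.
\end{equation}
Both fractions in $\lambda_i$ in \eqref{eq:ratios} are increasing functions of $\lambda_i$.

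\head{Step 2. Ordering the agents.}
\begin{claim}\label{claim:order}
If $u_i>u_j$, then $y_i<y_j$, $\ T_i/Y_i\ge T_j/Y_j$, and $\partial\log Y_i<\partial\log Y_j$.
\end{claim}
\begin{proof}
Let $q_l=\Pt(S_{-ij}=l)$. Then $a_i=(1-u_j)q_L+u_jq_{L-1}$ and $b_i=(1-u_j)q_{L-1}+u_jq_{L-2}$, and likewise with $i$ and $j$ exchanged. Expanding,
$$T(y_j-y_i)=(u_i-u_j)\,q_{L-1},\qquad b_ia_j-b_ja_i=(u_i-u_j)(q_{L-1}^2-q_{L-2}q_L).$$
The first quantity is positive because $0\le L-1\le N-2$. The second is non-negative by log-concavity, so $\lambda_i\ge\lambda_j$. Now apply \eqref{eq:ratios}.
\end{proof}

\head{Step 3. Integration by parts.} Define $\gamma:[0,1]\to\R$ by
$$\gamma(y)=\begin{cases}\dfrac{(1-s)^2}{2(1-y)}&\text{if }y\le s,\\[3mm] \dfrac{y-s^2}{2y}&\text{if }y\ge s.\end{cases}$$
At $y=s$, both branches have value $(1-s)/2$ and slope $1/2$. So $\gamma$ is $C^1$, positive, and strictly increasing. Differentiating each branch shows that $(y(1-y)\gamma(y))'=-k_s(y)$, that is,
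\begin{equation}\label{eq:ode}
(2y-1)\gamma(y)-y(1-y)\gamma'(y)=k_s(y).
\end{equation}
Let
$$\gamma_i=\gamma(y_i),\qquad D=\sum_iY_i,\qquad w_i=\frac{Y_i}{D},\qquad \bar\gamma=\sum_iw_i\gamma_i,\qquad f_i=T^2\psi(Y)(\gamma_i-\bar\gamma).$$
By \eqref{eq:score} and \eqref{eq:TY}, the partial derivatives of $\log T$, $\log y_i$, and $\log Y_i$ are bounded, and $0<Y_i\le1$. Hence each $f_i$ is a bounded $C^1$ function with bounded partial derivatives. Since $p\to0$ as $\theta_i\to\pm\infty$, we have $\int\partial_i(pf_i)\,d\theta=0$. Therefore
\begin{equation}\label{eq:ibp}
\E\sum_i\big(\partial_if_i+(1-2u_i)f_i\big)=0.
\end{equation}

We expand the sum in \eqref{eq:ibp}. The terms containing $\psi'$ add up to $T^2\psi'(Y)\sum_i(\gamma_i-\bar\gamma)Y_i$, which is zero by the choice of $\bar\gamma$. By \eqref{eq:TY}, we have $1-2u_i=2T_i/T+2y_i-1$. Using \eqref{eq:y} for $\partial_i\gamma_i$, the sum is $T^2\psi(Y)$ times
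$$\frac4T\sum_i(\gamma_i-\bar\gamma)T_i+\sum_i\big[(2y_i-1)\gamma_i-y_i(1-y_i)\gamma'(y_i)\big]-\bar\gamma\sum_i(2y_i-1)-\partial\bar\gamma.$$
The first term is $\frac{4D}{T}\Cov_w(\gamma_i,T_i/Y_i)$, where covariances are taken over the index $i$. The second is $\sum_ik_s(y_i)$ by \eqref{eq:ode}. In the third, $\sum_i(2y_i-1)=N-2L$. For the fourth, $\partial\gamma_i=0$ by \eqref{eq:y}, so
$$\partial\bar\gamma=\sum_i\gamma_i\,\partial w_i=\Cov_w(\gamma_i,\partial\log Y_i).$$
Thus \eqref{eq:ibp} becomes
\begin{equation}\label{eq:final}
\E\Big[T^2\psi(Y)\sum_ik_s(y_i)\Big]=\E\big[T^2\psi(Y)\,B\big],
\end{equation}
where
$$B=(N-2L)\bar\gamma+\Cov_w(\gamma_i,\partial\log Y_i)-\frac{4D}{T}\Cov_w(\gamma_i,T_i/Y_i).$$

\head{Step 4. Signs.} The first term of $B$ is non-negative because $L\le N/2$. Take any $\theta$ with distinct coordinates. By Claim~\ref{claim:order}, the numbers $\gamma_i$ and $\partial\log Y_i$ are both strictly decreasing in $u_i$, while the numbers $T_i/Y_i$ are non-decreasing in $u_i$. By \eqref{eq:cov}, the first covariance is positive and the second is non-positive. So $B>0$ almost everywhere, and \eqref{eq:final} proves the lemma.
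\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:m}}\label{app:m}

We use the following elementary fact here and in Appendix~\ref{app:even}.

\begin{claim}\label{claim:layer}
Let $\rho$ be a continuous density on $(0,1)$ that is symmetric about $1/2$ and strictly decreasing on $[1/2,1)$. Then $\int_0^1mx^{m-1}\rho(x)\,dx$ is strictly decreasing in the integer $m\ge2$.
\end{claim}
\begin{proof}
Let $g(x)=x^m(1-x)$. The value at $m$ minus the value at $m+1$ is
$$\int_0^1g'(x)\rho(x)\,dx=\int_0^{\rho(1/2)}\int_{\{\rho>\ell\}}g'(x)\,dx\,d\ell.$$
For $0<\ell<\rho(1/2)$, the set $\{\rho>\ell\}$ is an interval $(1-b,b)$ with $1/2<b\le1$. The inner integral is then
$$g(b)-g(1-b)=b(1-b)\big(b^{m-1}-(1-b)^{m-1}\big)\ge0.$$
It is positive whenever $\rho(3/4)<\ell<\rho(1/2)$, since then $b<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Every point of $\R^n$ is uniquely of the form $\theta+t\vec1$ with $\theta_n=0$, and this change of variables has Jacobian $1$. Substituting $x=F_n(\theta+t\vec1)$ for $t$ shows that $F_n$ has the density
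$$\rho(x)=\int_{\R^{n-1}}\rho_{(\theta_1,\ldots,\theta_{n-1},0)}(x)\,d\theta_1\cdots d\theta_{n-1}.$$
A non-negative concave function on $(0,1)$ is at most twice its integral. By Lemma~\ref{lem:concave} this applies to each $\rho_\theta$, so $\rho\le2$ everywhere. Being a finite-valued mixture of strictly concave functions, $\rho$ is strictly concave and hence continuous.

Because $n$ is odd, $F_n(-\theta)=1-F_n(\theta)$. Also $p(-\theta)=p(\theta)$. So $\rho$ is symmetric about $1/2$, and strict concavity makes it strictly decreasing on $[1/2,1)$. By Proposition~\ref{prop:moment}, $C(m,n)=\int_0^1mx^{m-1}\rho(x)\,dx$. Claim~\ref{claim:layer} completes the proof.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:n}}\label{app:n}

\begin{proof}
Let $N=n+1$ and $L=\lceil n/2\rceil$. Then $1\le L\le N/2$, and $N-2L$ is $0$ for odd $n$ and $1$ for even $n$. Draw $\theta\in\R^N$ from $p$, and define $A$, $T$, and $y_i$ by \eqref{eq:ATy}.

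\head{Deleting an agent.} We have $S_{-i}\ge L$ if and only if either $S>L$, or $S=L$ and $X_i=0$. So for each $i$, the variable $A+y_iT=\Pt(S_{-i}\ge n/2)$ is distributed as $F_n$.

\head{Adding an agent.} With $n+2$ agents, the threshold is $L+1$. So for an independent uniform $u\in(0,1)$, the variable $A+uT$ is distributed as $F_{n+2}$.

\head{Comparison.} Let $\varphi$ be a polynomial with $\varphi''>0$ on $(0,1)$. For $y\in[0,1]$, Taylor's formula reads
$$\varphi(A+yT)=\varphi(A)+yT\varphi'(A)+T^2\int_0^1\varphi''(A+sT)(y-s)_+\,ds.$$
Average this over $y_1,\ldots,y_N$, and subtract its average over a uniform $y$. By \eqref{eq:y}, the mean of the $y_i$ is $\frac12+\frac{N-2L}{2N}$. Also $\int_0^1(y-s)_+\,dy=\frac12(1-s)^2$. Taking expectations gives
$$\E\varphi(F_n)-\E\varphi(F_{n+2})=\frac{N-2L}{2N}\,\E[T\varphi'(A)]+\frac1N\int_0^1\E\Big[T^2\varphi''(A+sT)\sum_ik_s(y_i)\Big]ds.$$
The integral is positive by Lemma~\ref{lem:tie} with $\psi=\varphi''$.

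For $\varphi(x)=x^{m-1}$ with $m\ge3$, the first term is non-negative. Proposition~\ref{prop:moment} then gives $W(m,n)>W(m,n+2)$.

For odd $n$, the first term vanishes for every $\varphi$. Any continuous convex function on $[0,1]$ is a uniform limit of polynomials with positive second derivative, for instance its $j$-th Bernstein polynomial plus $x^2/j$. This proves the last statement of the theorem.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{thm:even}}\label{app:even}

We use the local Edgeworth expansion~\cite[Theorem~22.1]{BR} in the following form. Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ bounded vectors in $\Z^d$ such that the differences of points in their support generate $\Z^d$. Let $g_0$ be the centered Gaussian density with the same covariance as $\xi_1$. There are functions $g_1,g_2,\ldots$, each a polynomial times $g_0$, such that for every integer $r\ge2$,
\begin{equation}\label{eq:edge}
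\Pr\Big(\sum_{i=1}^n\xi_i=z\Big)=n^{-d/2}\Big(\sum_{j=0}^{r-2}n^{-j/2}g_j(x)+\frac{o(n^{-(r-2)/2})}{1+|x|^r}\Big),\qquad x=\frac{z-n\,\E\xi_1}{\sqrt n},
\end{equation}
uniformly in $z\in\Z^d$. If all third cumulants vanish, then $g_1=0$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $d=\binom m2$, and let $\xi_i\in\{0,1\}^d$ record, for each pair $a<b$, whether agent $i$ prefers $a$ to $b$. Swapping two adjacent alternatives in a ranking changes exactly one coordinate, and every coordinate can be changed in this way. So \eqref{eq:edge} applies. Reversing a ranking replaces $\xi_i$ by $\vec1-\xi_i$, so the mean is $\vec1/2$ and $g_1=0$. For even $n$, the vector $M=\sum_i\xi_i-\frac n2\vec1$ lies in $\Z^d$. Its sign pattern $\sigma\in\{-,0,+\}^d$ is the majority graph.

\head{Step 1. The probability of each majority graph.} Let $h=n^{-1/2}$. We sum \eqref{eq:edge}, with $r=d+6$, over all values of $M$ with sign pattern $\sigma$. The remainder and the terms with $j\ge4$ contribute $O(h^4)$. To the other terms we apply, in each coordinate where $\sigma$ is non-zero, the Euler--Maclaurin formula
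$$h\sum_{l\ge1}g(hl)=\int_0^\infty g-\frac h2\,g(0)-\frac{h^2}{12}\,g'(0)+O\Big(h^4\int_0^\infty|g^{(4)}|\Big)$$
or its mirror image. Each coordinate where $\sigma$ is zero contributes a factor $h$ and is evaluated at $0$. All derivatives of the $g_j$ decay at a Gaussian rate, so the total remainder is $O(h^4)$. Therefore
$$\Pr(\operatorname{sign}M=\sigma)=c_{\sigma,0}+c_{\sigma,1}h+c_{\sigma,2}h^2+c_{\sigma,3}h^3+O(h^4),$$
with coefficients that do not depend on $n$. If $\sigma$ has exactly one zero, let $\kappa_\sigma>0$ be the $(d-1)$-dimensional integral of $g_0$ over the points with sign pattern $\sigma$. The first two coefficients are as follows.
\begin{itemize}
\item If $\sigma$ has no zero, then $c_{\sigma,0}$ is the Gaussian measure of its orthant. Also $c_{\sigma,1}=-\frac12\sum_{\sigma'}\kappa_{\sigma'}$, where $\sigma'$ ranges over the patterns obtained by setting one coordinate of $\sigma$ to zero.
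\item If $\sigma$ has exactly one zero, then $c_{\sigma,0}=0$ and $c_{\sigma,1}=\kappa_\sigma$.
\item If $\sigma$ has at least two zeros, then $c_{\sigma,0}=c_{\sigma,1}=0$.
\end{itemize}
Let $\chi(\sigma)=1$ if $\sigma$ has a weak Condorcet winner, and $\chi(\sigma)=0$ otherwise. With $c_j=\sum_\sigma\chi(\sigma)c_{\sigma,j}$, we get
\begin{equation}\label{eq:exp}
C(m,n)=c_0+c_1n^{-1/2}+c_2n^{-1}+c_3n^{-3/2}+O(n^{-2}).
\end{equation}

\head{Step 2. The constant term.} The coefficient $c_0$ is $m$ times the Gaussian probability that all $m-1$ margins of alternative $1$ are positive. Any two of these margins have correlation $(\frac13-\frac14)/\frac14=\frac13$. Up to scale, they can be written as $G+\sqrt2\,G_b$ with $G,G_2,\ldots,G_m$ independent standard normal variables. Conditioning on $G$ gives $c_0=C_\infty(m)$. The density of $\Phi(G/\sqrt2)$ is $\sqrt2\exp(-\Phi^{-1}(x)^2/2)$, which satisfies the hypotheses of Claim~\ref{claim:layer}. Hence $C_\infty(m)>C_\infty(m+1)$.

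\head{Step 3. The contribution of single ties.} If $\sigma$ has exactly one zero, let $\sigma^+$ and $\sigma^-$ be the two ways of replacing it by a sign. By Step~1,
$$c_1=\sum_{\sigma\text{ with one zero}}\kappa_\sigma\Big(\chi(\sigma)-\frac{\chi(\sigma^+)+\chi(\sigma^-)}{2}\Big).$$
An alternative that is unbeaten in $\sigma^+$ or $\sigma^-$ is unbeaten in $\sigma$, so every term is non-negative. For a positive term, let $1$ and $2$ be the only tied pair, let $1$ beat $3$, let $3$ beat $2$, and let $1,2,3$ beat all other alternatives. Then $1$ is unbeaten, but resolving the tie in favor of $2$ leaves no unbeaten alternative. Thus $c_1>0$.

Both estimates in the theorem now follow from \eqref{eq:exp} with $c=c_1$, because $n^{-1/2}-(n+2)^{-1/2}=n^{-3/2}+O(n^{-5/2})$. The second estimate gives \eqref{K2} for large even $n$. The first, applied to $m$ and $m+1$ together with Step~2, gives \eqref{K1} for large even $n$.
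\end{proof}

\end{document}
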